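\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\partial}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sat}{\operatorname{Sat}}

\begin{document}

\title[The Jacobian scheme determines the arrangement]{A short proof that the Jacobian scheme determines a hyperplane arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wakefield and Yoshinaga showed that an essential central hyperplane
arrangement in dimension at least three is determined by its Jacobian
scheme. We deduce their theorem from the product rule, unique
factorization, and the fact that a linear form in two or more variables
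has a nonzero root.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=\CC^\ell$, and let $S=\CC[z_1,\ldots,z_\ell]$ be the ring of
polynomial functions on $V$. A \emph{central arrangement} is a finite set
$\A$ of linear hyperplanes in $V$. It is \emph{essential} if no nonzero
vector lies in all of them. Write each $H\in\A$ as the kernel of a linear
form $\alpha_H$, and put $Q=\prod_{H\in\A}\alpha_H$. Two arrangements are
\emph{identical} if they consist of the same hyperplanes, or equivalently
if their polynomials $Q$ are proportional.

For $v\in V$, let $\dd_v=\sum_i v_i\,\dd/\dd z_i$ be the derivative in the
direction $v$. The \emph{Jacobian ideal} of a homogeneous polynomial $F$ is
$$
J(F)=(\dd_vF\mid v\in V),
$$
and the \emph{Jacobian scheme} of $\A$ is
$\Proj S/J(Q)\subset\CP^{\ell-1}$. The only fact about schemes that we need
is that two homogeneous ideals defining the same closed subscheme of
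$\CP^{\ell-1}$ have the same saturation \cite[Exercise II.5.10]{H}, where
$$
\Sat(I)=\{f\in S\mid (z_1,\ldots,z_\ell)^Nf\subset I\text{ for some }N\}.
$$
Neither $J$ nor $\Sat$ depends on the choice of linear coordinates.

This note gives an elementary proof of the following theorem.

\begin{theorem}[Wakefield--Yoshinaga {\cite[Theorem 1.1]{WY}}]\label{main}
Let $\ell\geq3$, and let $\A_1$ and $\A_2$ be essential central
arrangements in $\CC^\ell$, defined by $Q_1$ and $Q_2$. Then
$\Proj S/J(Q_1)=\Proj S/J(Q_2)$ as closed subschemes of $\CP^{\ell-1}$ if
and only if $\A_1$ and $\A_2$ are identical.
\end{theorem}

The only earlier proof we know is the one in \cite{WY}, which was motivated
by the Torelli theorem of Dolgachev and Kapranov \cite{DK}. It first
identifies the minimal primary components of $J(Q)$. It then cuts the
Jacobian scheme with an arbitrary hyperplane and expresses a coefficient of
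the Hilbert polynomial of the section through the M\"obius function of the
intersection lattice. Finally, a count with several cases shows that this
coefficient is largest exactly at the members of $\A$.

We take from \cite{WY} the idea of cutting with a hyperplane, but we use
none of these three steps. Suppose that $|\A_2|\leq|\A_1|$ and $H\in\A_1$.
On $H$, all first derivatives of $Q_2$ turn out to be scalar multiples of
one polynomial. Hence $Q_2|_H$ is constant along a family of parallel
lines. As $\A_2$ is essential, each of these lines contains a zero of
$Q_2$, and so $H\in\A_2$.

The ingredients are familiar. The polynomial just mentioned defines
Ziegler's multirestriction \cite{Z}, and its degree is the maximum found in
\cite[Lemma 4.1]{WY}. Lemma \ref{divide} is a form of the known fact that
$\Sat(J(Q))$ lies in the ideal generated by the products $Q/\alpha_H$; see
\cite{BST}, and see \cite{DST} for a finer study of the saturation. The
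computation behind it says that the gradient map of $Q$ contracts each
$H\in\A$ to a point, a standard observation about polar maps of
arrangements (cf.\ \cite{B}). Linear relations among partial derivatives
are also used by Ueda and Yoshinaga \cite{UY} and by Wang \cite{W}, who ask
when a form is determined by its unsaturated Jacobian ideal. Our
contribution is to look for such a relation after restricting to $H$.

\section{$\Sat(J(Q))$ restricted to a hyperplane of $\A$}

In this section $\A$ is a central arrangement in dimension $\ell\geq3$,
and $H$ is one of its hyperplanes. Put
$$
g_H=(Q/\alpha_H)|_H .
$$
The hyperplanes of $\A$ are distinct, so $g_H$ is a nonzero polynomial of
degree $|\A|-1$ on $H$.

\begin{lemma}\label{divide}
If $f\in\Sat(J(Q))$, then $g_H$ divides $f|_H$.
\end{lemma}

\begin{proof}
Choose coordinates with $\alpha_H=z_1$, and write $Q=z_1P$. The product
rule gives $\dd_vQ=v_1P+z_1\dd_vP$, so $(\dd_vQ)|_H=v_1g_H$. Thus $g_H$
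divides the restriction of every element of $J(Q)$. In particular it
divides $z_2^Nf|_H$ and $z_3^Nf|_H$ for some $N$. Since $z_2^N$ and $z_3^N$
are coprime in $\CC[z_2,\ldots,z_\ell]$, it divides $f|_H$.
\end{proof}

\begin{lemma}\label{constant}
Let $F$ be homogeneous of degree at most $|\A|$, with
$J(F)\subset\Sat(J(Q))$. Then there is a nonzero $v\in H$ such that $F$ is
constant on every line $x+\CC v$ with $x\in H$.
\end{lemma}

\begin{proof}
By Lemma \ref{divide}, each $(\dd_vF)|_H$ is divisible by $g_H$. Its degree
is at most $|\A|-1=\deg g_H$, so it is a scalar multiple of $g_H$. We obtain
a linear map
\begin{equation}\label{map}
H\longrightarrow\CC\,g_H,\qquad v\longmapsto(\dd_vF)|_H .
\end{equation}
Since $\dim H\geq2$, its kernel contains some $v\neq0$. For $x\in H$ the
line $x+\CC v$ lies in $H$, and therefore
$\frac{d}{dt}F(x+tv)=(\dd_vF)(x+tv)=0$.
\end{proof}

\section{Recovering the arrangement from the Jacobian scheme}

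We now deduce the theorem from Lemma \ref{constant}.

\begin{proof}[Proof of Theorem \ref{main}]
Proportional polynomials have the same Jacobian ideal, which gives one
direction. Conversely, suppose that the Jacobian schemes are equal. By
symmetry we may assume $|\A_2|\leq|\A_1|$.

Let $H\in\A_1$. Since $J(Q_2)\subset\Sat(J(Q_2))=\Sat(J(Q_1))$, Lemma
\ref{constant} gives a nonzero $v\in H$ such that $Q_2$ is constant on
every line $x+\CC v$ with $x\in H$. Since $\A_2$ is essential, some
$K\in\A_2$ does not contain $v$. Each of these lines then meets $K$, where
$Q_2$ is zero. So $Q_2$ vanishes on $H$, which means that $\alpha_H$
divides $Q_2$ and $H\in\A_2$.

Thus $\A_1\subset\A_2$, and $|\A_2|\leq|\A_1|$ forces $\A_1=\A_2$.
\end{proof}

\begin{remark}
The same argument gives a stronger statement, which recovers $Q$ by linear
algebra. Let $\A$ be essential and $\ell\geq3$. \emph{Up to a scalar, $Q$
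is the only nonconstant homogeneous polynomial $F$ of degree at most $|\A|$
with $J(F)\subset\Sat(J(Q))$.} Here $F$ is not assumed to be a product of
linear forms.

Indeed, let $H\in\A$, take $v$ from Lemma \ref{constant}, and choose
$K\in\A$ with $v\notin K$. Then $K\neq H$, so $g_H$ vanishes on $H\cap K$.
Euler's formula gives $F\in J(F)$, so by Lemma \ref{divide} the polynomial
$F$ also vanishes on $H\cap K$. Every line $x+\CC v$ in $H$ meets
$H\cap K$, and hence $F|_H=0$. As this holds for all $H\in\A$, the
polynomial $Q$ divides $F$, and the degree bound gives $F\in\CC Q$.
\end{remark}

\begin{example}
The kernel of \eqref{map} has codimension at most two in $V$, so $v$ can be
chosen outside any given subspace of codimension at least three. The proof
of Theorem \ref{main} therefore works whenever both arrangements have rank
at least three, the rank being the codimension of the intersection of all
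the hyperplanes. Rank two is not enough: $Q_1=z_1z_2$ and
$Q_2=z_1(z_1+z_2)$ define different arrangements, while
$J(Q_1)=J(Q_2)=(z_1,z_2)$.
\end{example}

\end{document}
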